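\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Dimer quivers]{Dimer quivers: from contours to determinantal formulas}
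\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for cluster variables of Gale-Robinson quivers, and of all consistent dimer quivers on the torus, which needs neither toric mutations nor multiplicity free representations. For every mutation sequence along which the quiver with potential can be mutated, the resulting $F$-polynomial is a monomial times one Kasteleyn determinant of higher rank. We deduce this by proving that every cluster variable of every Grassmannian is a single determinant, specified by a cyclic binary word.
\end{abstract}

\maketitle

\section{Introduction} \label{secIntro}
The terms of a Gale-Robinson sequence
\begin{displaymath}
x_{i}x_{i+N} = x_{i+a}x_{i+N-a} + x_{i+c}x_{i+N-c}
\end{displaymath}
count perfect matchings of planar graphs \cite{S1,BPW,JMZ,CM}. They are cluster variables of a quiver drawn on a torus, but they account for only one line in its exchange graph. M. Glick and J. Weyman \cite{GW} single out the remaining variables as an open problem. They obtain formulas when the associated representation is calibrated, which requires in particular that it be multiplicity free. Formulas of this kind have been sought in two settings.
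\begin{enumerate}
\item Dimer quivers on the torus: The formulas of R. Eager and S. Franco \cite{EF}, of T. Lai and G. Musiker \cite{LM}, and of \cite{GLVY} concern toric mutations, that is, mutations at vertices of degree $4$.
\item Grassmannians: B. Marsh and J. Scott \cite{MS} express twists of Pl\"ucker coordinates by perfect matchings. Twists of various cluster variables of low degree are treated in \cite{EMW,BCG} using the higher dimer covers of \cite{FLL}. In arbitrary degree there is an alternating sum whose coefficients are values of Kazhdan-Lusztig polynomials \cite{CDFL}.
\end{enumerate}

We give one formula that covers both settings in all degrees. A generating function of perfect matchings is the determinant of a Kasteleyn matrix. We show that more general cluster variables are obtained by taking several copies of this matrix and coupling them along the boundary. On the Grassmannian the result is a semi-invariant in the sense of A. Schofield \cite{Sch}. Such determinants span the coordinate ring \cite{DW}, and J. Fei \cite{Fei} uses them to build initial seeds in related rings. The point here is that being a single determinant survives every mutation.

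In the rest of this Section we define the determinants and state the main results, Theorems \ref{thmGr} and \ref{thmMain}. Section \ref{secBackground} collects the facts we use about Grassmannians, band modules, and dimers. Section \ref{secFrames} attaches a determinant to each Grassmannian cluster variable, and Section \ref{secNonzero} shows that it is not zero. In Section \ref{secMutation} we follow the determinants through a mutation and prove Theorem \ref{thmGr}. Section \ref{secF} proves Theorem \ref{thmMain} and gives examples.

\subsection{The contour, the frame, and the determinant}
Fix integers $k,n$ with $2\le k\le n-2$. The symbol $\equiv$ denotes congruence modulo $n$.

A \emph{contour} of rank $r$ is a sequence $w=(w_p)_{p\in\Z}$ of zeros and ones whose least period divisible by $n$ is $rn$, and which has $rk$ ones in each such period. Sequences that differ by a shift through a multiple of $n$ are identified. The \emph{positions} of $w$ are the elements of $\Z/rn$. The \emph{height} of a position is defined up to a constant by
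\begin{displaymath}
h(p)-h(p-1)=w_p-k/n .
\end{displaymath}
Thus $w$ is a closed lattice path winding $r$ times around a cylinder. (The contours of \cite{GW,LM} are instead drawn in the plane of the dimer model.)

A \emph{kiss} from $w$ to $w'$ is a pair of positions $p\equiv q$ such that $w_pw_{p+1}\cdots$ begins with $1u0$ and $w'_qw'_{q+1}\cdots$ begins with $0u1$, for the same possibly empty word $u$. The name is borrowed from \cite{McC}. Let $\kappa(w,w')$ be the number of kisses.

\begin{defin} \label{defFrame}
A \emph{frame} of a contour $w$ of rank $r$ is a sequence of vectors $b_p\in\C^r$ with $b_{p+rn}=(-1)^{r-1}b_p$ such that
\begin{enumerate}
\item $b_p,b_{p+n},\ldots,b_{p+(r-1)n}$ is a basis for every $p$, and
\item $b_{q+1}-b_q$ is a linear combination of those $b_p$ for which $(p,q)$ is a kiss from $w$ to itself with $h(p)>h(q)$.
\end{enumerate}
\end{defin}

Let $v_1,\ldots,v_n$ be the columns of a $k\times n$ matrix $V$, with indices read modulo $n$. A contour with a frame gives the $rk\times rk$ determinant
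\begin{equation} \label{eqD}
D_w(V)=\det\bigl(v_p\otimes b_p \;:\; 1\le p\le rn,\ w_p=1\bigr).
\end{equation}
If $r=1$ then $w$ is the indicator function of a $k$-subset $I$, and $D_w$ is the Pl\"ucker coordinate $\Delta_I$ up to a scalar.

\subsection{The graphs}
Let $Q$ be a dimer quiver on the torus and $\tilde Q$ its lift to the plane. The dual of $\tilde Q$ is a periodic bipartite graph. We assume that it is \emph{consistent} \cite{IU}: no zigzag path is closed or meets itself, and no two meet twice in the same order. This holds for Gale-Robinson quivers. Indeed, any bounded part of their graph is obtained from the square grid by urban renewal \cite{S1}, and this move preserves the three conditions. The cluster algebra of $Q$ is defined after removing loops and $2$-cycles.

Call a mutation sequence \emph{admissible} if it lifts to $\tilde Q$ in the following sense. At each step the chosen vertex lies on no loop or $2$-cycle in the quotient of the current periodic quiver, and we mutate at all its lifts. Any sequence along which the quiver with its dimer potential can be mutated is admissible (Remark \ref{rmkAdmissible}). So this covers all cluster variables to which \cite{DWZ} assigns a representation for that potential. For the Somos-$4$ quiver every sequence is admissible.

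Cutting a large disc out of the periodic graph gives a reduced plabic graph \cite[Theorem 13.2]{Po}. By adding bridges at the boundary, we enlarge it to a reduced bipartite graph $G$ for the top cell of some $\Gr(k,n)$. Call $G$ a \emph{completion} of the disc. We take its $n$ boundary vertices to be white and univalent, so that there are $m$ interior white vertices and $m+k$ black vertices for some $m$. Give each edge $e$ a weight $\omega_e$. The weight of an interior face $f$ is
\begin{displaymath}
y_f=\prod_{e\text{ dual to an arrow into }f}\omega_e\ \Big/\prod_{e\text{ dual to an arrow out of }f}\omega_e .
\end{displaymath}

Let $Z_I$ be the weighted sum over matchings that cover all interior vertices and exactly the boundary vertices in $I$. There is a signed weighted adjacency matrix $K$, with rows indexed by black vertices, such that the minor on the interior columns and the boundary columns in $I$ equals $Z_I$ \cite{S2}. Write $K^\circ$ for the interior columns and $K_1,\ldots,K_n$ for the others. For a contour of rank $r$ with a frame, form the square matrix
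\begin{displaymath}
K_w=\bigl(\,K^\circ\otimes 1_r\ \big|\ K_p\otimes b_p \;:\; 1\le p\le rn,\ w_p=1\,\bigr).
\end{displaymath}

\subsection{The main results}
\begin{thm} \label{thmGr}
Let $x$ be a cluster variable of $\Gr(k,n)$ of degree $r$ in the Pl\"ucker coordinates. There is a contour $w$ of rank $r$, with $\kappa(w,w)=r^2-1$, which has a frame and for which $D_w$ is a nonzero scalar multiple of $x$ for every choice of frame.
\end{thm}

\begin{thm} \label{thmMain}
Let $Q$ be a Gale-Robinson quiver, or any consistent dimer quiver on the torus. Let $z$ be a cluster variable reached by an admissible mutation sequence, and let $G$ be a completion of a sufficiently large disc. There are a contour $w$ with a frame, a constant $c\ne0$, and a Laurent monomial $\omega^\mu$ such that
\begin{displaymath}
F_z(y_1,\ldots,y_N)=c\,\omega^{\mu}\det K_w
\end{displaymath}
whenever each face of the disc lying over the vertex $i$ of $Q$ has weight $y_i$.
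\end{thm}

The contour is read from the reduction modulo $t$ of a module in the category of B. T. Jensen, A. King, and X. Su \cite{JKS1}. Remark \ref{rmkCompute} explains how it changes under mutation.

\section{Background} \label{secBackground}
\subsection{The Grassmannian and its modules}
Let $\cA$ be the ring of $SL_k$-invariant polynomials in $v_1,\ldots,v_n$. It is a cluster algebra \cite{Sc}. A cluster has $k(n-k)+1$ variables, $n$ of them frozen, and some clusters consist of Pl\"ucker coordinates. The ring is factorial and cluster variables are irreducible in it \cite{GLS}. Each cluster variable is homogeneous in every $v_i$, and we call the list of these $n$ degrees its \emph{weight}.

A \emph{chain} $M$ of rank $r$ is a sequence of $\C[[t]]$-lattices $L_i\subset\C((t))^r$ with
\begin{displaymath}
tL_i\subseteq L_{i-1}\subseteq L_i,\qquad L_{i+n}=t^{-k}L_i .
\end{displaymath}
A morphism $M\to M'$ is a linear map sending each $L_i$ into $L_i'$. Chains are the $\C[[t]]$-duals of the Cohen-Macaulay modules of \cite{JKS1}. We use the following facts from \cite{JKS1,JKS2}, none of which is affected by dualizing.
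\begin{itemize}
\item Chains form a Krull-Schmidt category, and $\Hom(M,M')$ is free of rank $rr'$ over $\C[[t]]$. The spaces $\Ext^1(M,M')$ and $\Ext^1(M',M)$ have the same finite dimension.
\item Each cluster variable corresponds to an indecomposable chain. For $\Delta_I$ it has rank one, with $L_i\ne L_{i-1}$ exactly when $i\in I$. The chains of a cluster are pairwise nonisomorphic, and their sum is rigid, meaning that it has no self-extensions.
\item Each exchange relation $xx^*=x_B+x_{B'}$ comes from nonsplit sequences
\begin{equation} \label{eqExchange}
0\to M^*\to B\to M\to0,\qquad 0\to M\to B'\to M^*\to0 .
\end{equation}
Here $M$ and $M^*$ correspond to $x$ and $x^*$, we have $\dim\Ext^1(M,M^*)=1$, and $B$, $B'$ are the sums of the chains of the factors of $x_B$, $x_{B'}$.
\end{itemize}
We also need the following invariant, introduced in \cite{JKS2} under the name $\kappa$:
\begin{displaymath}
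\lambda(M,M')=\dim\bigl(\Hom(L_0,L_0')/\Hom(M,M')\bigr).
\end{displaymath}

\subsection{Strings and bands}
Consider the quiver on $\Z/n$ with arrows $\alpha:i-1\to i$ and $\beta:i\to i-1$, subject to $\alpha\beta=\beta\alpha=\alpha^n=\beta^n=0$. Its indecomposable representations are strings and bands \cite{BR}. A string has a basis $e_p$ indexed by an interval, with $e_p$ at the vertex $p$ modulo $n$. It is described by a binary word $w$ through the rules
\begin{equation} \label{eqBand}
\alpha e_{p-1}=e_p\ \text{ if }w_p=0,\qquad \beta e_p=e_{p-1}\ \text{ if }w_p=1,
\end{equation}
all other arrows acting by zero. For a band, $w$ is periodic, each $e_p$ is replaced by a copy of $\C^d$, and the word is closed up by an invertible Jordan block $J$ after its least period divisible by $n$.

By \cite{Kr}, the space of maps from the band $(w,J)$ to the band $(w',J')$ is a direct sum of two kinds of pieces. Each kiss from $w$ to $w'$ contributes $\Hom(\C^d,\C^{d'})$, acting along the common segment. If $w=w'$, the intertwiners of $J$ and $J'$ contribute as well.

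\subsection{The dimer model in a disc} \label{secTwist}
Let $G$ be a reduced bipartite graph for the top cell of $\Gr(k,n)$. Its faces are labeled by a cluster $(x_f)$ of Pl\"ucker coordinates, and the quiver of this seed is dual to $G$ \cite{Sc}. Give an edge between faces $f$ and $f'$ the weight $1/(x_fx_{f'})$. The face weights then become
\begin{displaymath}
\widehat y_f=\prod_{f\to j}x_j\Big/\prod_{i\to f}x_i .
\end{displaymath}
Every cluster variable $x$ is a Laurent monomial times $F_x(\widehat y)$ \cite{FZ}.

Marsh and Scott \cite{MS} define a ring endomorphism $\tau$ of $\cA$, the \emph{twist}. Their edge weights are gauge equivalent to ours, and with their numbering of the boundary their results read as follows.
\begin{itemize}
\item There are Laurent monomials $\mu_0,\ldots,\mu_n$ in the $x_f$ such that $\tau(\Delta_I)=\mu_0Z_I\prod_{i\in I}\mu_i$ for all $I$.
\item Up to frozen factors, $\tau$ is periodic and takes cluster variables to cluster variables. In particular it permutes the mutable ones.
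\end{itemize}

\section{Construction of frames} \label{secFrames}
\subsection{From chains to frames}
For a chain $M$, let $\bar M$ consist of the spaces $L_i/tL_i$, with $\alpha$ induced by inclusion and $\beta$ by multiplication by $t$. Then $\ker\alpha=\im\beta$. This fails at the right end of a string, so $\bar M$ is a sum of bands.

\begin{prop} \label{propContour}
Let $M$ be an indecomposable rigid chain of rank $r$. Then $\bar M$ is a single band with $d=1$, and its word $w$ is a contour with $\kappa(w,w)=r^2-1$. If $M'\not\cong M$ is another such chain and $\Ext^1(M,M')=0$, then $w\ne w'$, $\kappa(w,w')=rr'$, and the kisses give a basis of $\Hom(M,M')/t$.
\end{prop}

\begin{proof}
If $\Ext^1(M,M')=0$, the sequence $0\to M'\xrightarrow{t}M'\to\bar M'\to0$ gives
\begin{displaymath}
\Hom(\bar M,\bar M')=\Hom(M,M')/t,
\end{displaymath}
which has dimension $rr'$. For $M'=M$ we see that $\End\bar M$ is local, so $\bar M$ is one band. If its word has period $sn$, then $r=sd$ and
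\begin{displaymath}
d^2\kappa(w,w)+d=s^2d^2 .
\end{displaymath}
Hence $d=1$ and $\kappa(w,w)=r^2-1$. The number of ones in a period is $\dim L_n/L_0=rk$.

If $M'\not\cong M$ then $\bar M'\not\cong\bar M$, since an isomorphism would lift. So $\Hom(\bar M,\bar M')$ has the kisses as a basis, and there are $rr'$ of them. This excludes $w=w'$.
\end{proof}

For $r=r'=1$ the condition $\kappa(w,w')=1$ is weak separation, in agreement with \cite[Proposition 5.6]{JKS1}.

\begin{prop} \label{propFrame}
The contour of an indecomposable rigid chain has a frame. For $M$ and $M'$ as in Proposition \ref{propContour},
\begin{equation} \label{eqLambda}
\lambda(M,M')=\sum_{\text{kisses }(p,q)}\bigl(h(p)-h'(q)\bigr)-\sum_{p\equiv q\equiv0}\bigl(h(p)-h'(q)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Rigid modules over the completion of a positively graded algebra are gradable \cite[Section 6]{KMV}. We apply this with the inclusions in degree $k/n$ and $t$ in degree $1$. So we may assume that each $L_i$ has a basis of elements $t^jb$ with $b\in\C^r$. Graded representations are representations of a covering string algebra, so the basis \eqref{eqBand} of $\bar M$ can be chosen homogeneous. After normalizing $h$, the vector $e_p\in L_p/tL_p$ is the class of $t^{-h(p)-pk/n}b$ for some $b\in\C^r$. Call such a $b$ a lift of $e_p$.

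If $w_p=0$, a lift of $e_{p-1}$ also lifts $e_p$. If $w_p=1$, a lift of $e_p$ also lifts $e_{p-1}$. Choose $b_p$ lifting both, with $b_{p+rn}=\epsilon b_p$ for a scalar $\epsilon$ given by the band. Condition (1) of Definition \ref{defFrame} holds. As $b_q$ and $b_{q+1}$ both lift $e_q$,
\begin{displaymath}
b_{q+1}=b_q+\sum_{p\equiv q,\ h(p)>h(q)}c_{pq}b_p .
\end{displaymath}
These changes of basis are unipotent, so $b_p\wedge b_{p+n}\wedge\cdots\wedge b_{p+(r-1)n}$ does not depend on $p$. This forces $\epsilon=(-1)^{r-1}$.

It remains to remove the $c_{pq}$ for which $(p,q)$ is not a kiss. Call the integer $h(p)-h(q)$ the gap of $(p,q)$. If $(p-1,q-1)$ and $(p,q)$ both have gap at least $\delta\ge1$, we may add a multiple of $b_p$ to $b_q$. This transfers an arbitrary amount between $c_{p-1,q-1}$ and $c_{pq}$. Every other coefficient that it changes has gap greater than $\delta$.

Treat $\delta=1,2,\ldots$ in turn. The pairs of gap $\delta$ fall into maximal runs $(p,q),\ldots,(p+l,q+l)$. Each run has two ends, because the period of $w$ is minimal. If a pair next to the run has gap $\delta+1$, transfer all coefficients of the run to that pair. Otherwise both neighbors have gap $\delta-1$. Then $(p,q)$ is a kiss, and we transfer all coefficients of the run to $c_{pq}$. Since gaps are bounded, we end with a frame.

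For \eqref{eqLambda}, both lattices in the definition of $\lambda$ are graded. By Proposition \ref{propContour}, $\Hom(M,M')$ has a homogeneous basis with one element of degree $h(p)-h'(q)$ for each kiss. The lattice $\Hom(L_0,L_0')$ has one of that degree for each pair $p\equiv q\equiv0$. The colength is the difference of the sums of degrees.
\end{proof}

\subsection{Stability}
Given a frame in $E=\C^r$, let
\begin{displaymath}
U_i=\spn\{b_p:p\equiv i,\ w_p=1\}.
\end{displaymath}
Then $D_w$ is the determinant of the map
\begin{equation} \label{eqMap}
U_1\oplus\cdots\oplus U_n\longrightarrow\C^k\otimes E,\qquad (u_i)\longmapsto\sum_iv_i\otimes u_i .
\end{equation}
Call any tuple of subspaces with $\sum\dim U_i=k\dim E$ a \emph{configuration}. It is \emph{semistable} if $\sum\dim(S\cap U_i)\le k\dim S$ for all subspaces $S$, and \emph{stable} if the inequality is strict for $0\ne S\ne E$. The weak inequality in the next lemma is an instance of the relation between polygons in buildings and semistable configurations in \cite{KLM}.

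\begin{lem} \label{lemStable}
The configuration of a frame is stable.
\end{lem}

\begin{proof}
Let $\dim S=s$. Call a set $P$ of $s$ positions congruent to $i$ a base if the corresponding Pl\"ucker coordinate of $S$ in the basis $(b_p)_{p\equiv i}$ is nonzero. Write $h(P)$ and $w(P)$ for the sums over $P$. Let $\nu_i$ be the minimum of $h(P)$ over these bases, and $\mathcal P_i$ the set of bases attaining it.

Since $b_{q+1}-b_q$ involves only positions higher than $q$, the lowest part of the Pl\"ucker vector is unchanged on passing to the next basis. So among bases $P$ congruent to $i+1$, the minimum of $h(P-1)$ is $\nu_i$, attained exactly on $\mathcal P_i+1$. Also $w(P)\ge\dim(S\cap U_{i+1})$ for every such base. As $h(P)=h(P-1)+w(P)-sk/n$, we get
\begin{displaymath}
\nu_{i+1}\ge\nu_i+\dim(S\cap U_{i+1})-sk/n .
\end{displaymath}
Summing over $i$ proves semistability.

Suppose equality holds. Then $\mathcal P_{i+1}\subseteq\mathcal P_i+1$, and $w$ is constant on each $\mathcal P_i$. By periodicity the inclusions are equalities. The minimum weight bases of a matroid form a matroid. So if $\mathcal P_0$ had two members, it would have two that differ by a single exchange of positions $p\ne q$. Then $w_{p+j}=w_{q+j}$ for all $j$, contrary to minimality of the period. Hence $\mathcal P_0=\{P\}$ with $P+n=P$, and $s$ is $0$ or $r$.
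\end{proof}

As usual, it follows that a nonzero map between the configurations of two frames is invertible, and that endomorphisms are scalars.

\subsection{An exact sequence}
For congruent positions $p$ of $w$ and $q$ of $w'$, write $p\succeq q$ if $w_pw_{p+1}\cdots\ge w'_qw'_{q+1}\cdots$ lexicographically. The kisses are exactly the pairs with $p\succeq q$ and $p+1\prec q+1$.

Listing $(b_p)_{p\equiv i}$ in decreasing order gives a complete flag $\cF_i$, which has $U_i$ as a step. By condition (2) of Definition \ref{defFrame}, replacing each $b_p$ with $b_{p+1}$ does not change this flag. So the basis $(b_{p+1})_{p\equiv i}$ is adapted to both $\cF_i$ and $\cF_{i+1}$.

Take frames of $w$ and $w'$ in $E$ and $E'$. Put $H=\Hom(E',E)$ and
\begin{displaymath}
\ff_i=\bigl\{f\in H: f(b'_q)\in\spn(b_p:p\succeq q)\text{ for all }q\equiv i\bigr\}.
\end{displaymath}
Note that
\begin{equation} \label{eqSandwich}
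\Hom(E'/U_i',U_i)\subseteq\ff_i\subseteq\{f:f(U_i')\subseteq U_i\}.
\end{equation}
In the common bases, $\ff_i$ and $\ff_{i+1}$ are spanned by matrix units. The quotient $\ff_i/(\ff_i\cap\ff_{i+1})$ has a basis indexed by the kisses $(p,q)$ from $w$ to $w'$ with $p\equiv i$. Consider the complex
\begin{equation} \label{eqComplex}
0\longrightarrow\bigoplus_{i\in\Z/n}\ff_i\cap\ff_{i+1}\longrightarrow\bigoplus_{i\in\Z/n}\ff_i\longrightarrow H\longrightarrow0,
\end{equation}
whose maps are $(\gamma_i)\mapsto(\gamma_i-\gamma_{i-1})$ and summation.

\begin{prop} \label{propExact}
\mbox{}
\begin{enumerate}
\item If $w\ne w'$ and $\kappa(w,w')=rr'$, then \eqref{eqComplex} is exact.
\item If $w=w'$ and $\kappa(w,w)=r^2-1$, then \eqref{eqComplex} is exact in the middle, and the two configurations are isomorphic. In particular $D_w$ is independent of the frame up to a nonzero scalar.
\end{enumerate}
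\end{prop}

\begin{proof}
Let $d_0,d_1,d_2$ be the dimensions of the cohomology. Then $d_0-d_1+d_2=rr'-\kappa(w,w')$. The cohomology on the left is $\bigcap\ff_i$. A nonzero element of it is a map of configurations, so it is invertible. Expanding its determinant for each $i$ gives a bijection $q\mapsto p$ of positions with $p\succeq q$.

On the other hand, the sum over all positions of the binary numbers $0.w_pw_{p+1}\cdots$ equals $rk$, and the same is true for $w'$. So none of the comparisons is strict, and $w=w'$. Thus $d_0=0$ in case (1) and $d_0\le1$ in case (2).

The cohomology on the right is dual to the space of maps $E\to E'$ that send each $b_p$ into $\spn(b'_q:q\succ p)$. The same argument shows that $d_2=0$. Both statements now follow from the Euler characteristic.
\end{proof}

\section{Nonvanishing of the determinant} \label{secNonzero}
\subsection{Rigid cycles of flags}
We will show that $D_w\ne0$ by letting adjacent columns of $V$ collide. This process leaves the class of frames, so we isolate a property that it preserves.

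\begin{defin}
Let $(\cF_j)$ be a cyclic sequence of complete flags in $E$, and let $\fb_j\subseteq\End E$ be the algebra preserving $\cF_j$. The cycle is \emph{rigid} if every solution of $\sum\phi_j=0$ with $\phi_j\in\fb_j$ has the form $\phi_j=\gamma_j-\gamma_{j-1}$ with $\gamma_j\in\fb_j\cap\fb_{j+1}$.
\end{defin}

By Proposition \ref{propExact}(2), the flags of a frame form a rigid cycle when $\kappa(w,w)=r^2-1$.

Say that a flag lies \emph{between} two others if all three are orderings of one basis, and it orders each pair of basis vectors as at least one of the other two does.

\begin{lem} \label{lemInsert}
A rigid cycle stays rigid when a flag is deleted, and when a flag lying between two neighbors is inserted.
\end{lem}

\begin{proof}
To delete $\cF_j$, put $\phi_j=0$. Then $\gamma_{j-1}=\gamma_j$ lies in $\fb_{j-1}\cap\fb_{j+1}$.

If $\cF'$ is between $\cF_j$ and $\cF_{j+1}$, then
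\begin{displaymath}
\fb_j\cap\fb_{j+1}\subseteq\fb'=(\fb'\cap\fb_j)+(\fb'\cap\fb_{j+1}).
\end{displaymath}
Split the new term accordingly as $\phi'=\phi'_1+\phi_2'$. Add the two parts to $\phi_j$ and $\phi_{j+1}$, and solve in the old cycle. Then replace $\gamma_j$ by the two terms $\gamma_j-\phi_1'$ and $\gamma_j+\phi_2'$.
\end{proof}

For a subspace $S$, call a map $S\to E/S$ \emph{filtered} if it sends $S\cap U$ into $(U+S)/S$ for every step $U$ of every flag. For subspaces $U$ and $U'$, put
\begin{displaymath}
e_S(U,U')=\dim\frac{S\cap(U+U')}{(S\cap U)+(S\cap U')} .
\end{displaymath}
The first part of the next result is modeled on Mukai's lemma \cite{Mu}.

\begin{lem} \label{lemMukai}
Suppose the cycle is rigid and there is no nonzero filtered map $S\to E/S$.
\begin{enumerate}
\item The induced cycles on $S$ and $E/S$ are rigid.
\item Suppose also that on each of $S$ and $E/S$ only scalars preserve all induced flags. Then $e_S(U,U')\le1$ for any steps $U$ of $\cF_i$ and $U'$ of $\cF_{i+1}$.
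\end{enumerate}
\end{lem}

\begin{proof}
Let $\fp$ be the algebra preserving $S$, and let $\fu=\Hom(E/S,S)$. Let $\bar\fb_j\subseteq\fp/\fu=\End S\oplus\End(E/S)$ preserve the induced flags. In a basis adapted to $S$ and $\cF_j$ we see two things. First, $\fb_j\cap\fp$ maps onto $\bar\fb_j$. Second, the image of $\fb_j$ in $\End E/\fp=\Hom(S,E/S)$ consists of the maps that are filtered for $\cF_j$, and it is the annihilator of $\fb_j\cap\fu$. So the hypothesis gives $\sum_j\fb_j\cap\fu=\fu$.

A solution of $\sum\bar\phi_j=0$ with $\bar\phi_j\in\bar\fb_j$ therefore lifts to a solution with $\phi_j\in\fb_j\cap\fp$. Write $\phi_j=\gamma_j-\gamma_{j-1}$ using rigidity. All the $\gamma_j$ have the same class modulo $\fp$. This class is a filtered map, hence zero. Projecting the $\gamma_j$ to $\fp/\fu$ proves (1).

For (2), take $\theta\in\bar\fb_i\cap\bar\fb_{i+1}$, and apply this construction with $\bar\phi_i=\theta$, $\bar\phi_{i+1}=-\theta$, and all other terms zero. The $\gamma_j$ with $j\ne i$ have a common image $\zeta$, which preserves all induced flags. So $\zeta$ is a pair of scalars, and $\gamma_i$ induces $\theta+\zeta$.

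Choose $\theta$ diagonal and generic, so that the differences between an eigenvalue on $S$ and one on $E/S$ are all distinct. Then $\gamma_i$ has simple spectrum on $S$ and on $E/S$, and the two spectra share at most one value. But $\gamma_i$ preserves $S$, $U$, and $U'$, so it commutes with the isomorphism
\begin{displaymath}
\frac{S\cap(U+U')}{(S\cap U)+(S\cap U')}\longrightarrow\frac{(U+S)\cap(U'+S)}{(U\cap U')+S},\qquad u+u'\longmapsto u .
\end{displaymath}
The left side is a subquotient of $S$ and the right side is one of $E/S$. Hence their dimension is at most one.
\end{proof}

\subsection{Colliding two columns}
\begin{prop} \label{propNonzero}
Let $(U_1,\ldots,U_n)$ be a semistable configuration. Suppose each $U_j$ is a step of $\cF_j$, where $(\cF_1,\ldots,\cF_n)$ is a rigid cycle. Then the determinant $D$ of \eqref{eqMap} is a nonzero polynomial.
\end{prop}

\begin{proof}
We use induction on $r=\dim E$, and then on $\sum_jj\dim U_j$. Suppose first that $U_1\supseteq\cdots\supseteq U_n$. Semistability applied to lines gives $U_{k+1}=0$. So $U_1=\cdots=U_k=E$, and $D$ is a power of a Pl\"ucker coordinate.

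Otherwise choose $i<n$ with $U_{i+1}\not\subseteq U_i$. Define a configuration $\tilde U$ by replacing $U_i,U_{i+1}$ with $U_i+U_{i+1}$, $U_i\cap U_{i+1}$. Take a basis adapted to $\cF_i$ and $\cF_{i+1}$. List the vectors in $U_i$ first and then the others, each group in the order of $\cF_{i+1}$. The resulting flag $\cF'$ lies between $\cF_i$ and $\cF_{i+1}$, and it has $U_i$, $\tilde U_i$, and $\tilde U_{i+1}$ as steps. By Lemma \ref{lemInsert} the cycle
\begin{equation} \label{eqLong}
\cF_1,\ldots,\cF_i,\cF',\cF',\cF_{i+1},\ldots,\cF_n
\end{equation}
is rigid, and it remains so when $\cF_i$ and $\cF_{i+1}$ are deleted.

If $\tilde U$ is semistable, then its determinant $\tilde D$ is nonzero by induction. Column operations give, in suitable bases,
\begin{displaymath}
D(\ldots,v_i,v_i+\varepsilon v,\ldots)=\pm\varepsilon^{\dim\tilde U_{i+1}}\bigl(\tilde D(\ldots,v_i,v,\ldots)+O(\varepsilon)\bigr).
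\end{displaymath}
So $D\ne0$ in this case.

Now suppose $\tilde U$ is not semistable. It is enough to find $0\ne S\ne E$ such that $\sum\dim(S\cap U_j)=k\dim S$ and there is no nonzero filtered map $S\to E/S$ for the cycle \eqref{eqLong}. Indeed, \eqref{eqMap} is then block triangular. Its diagonal blocks come from semistable configurations on $S$ and $E/S$, which lie in rigid cycles by Lemmas \ref{lemMukai} and \ref{lemInsert}. Their determinants are nonzero by induction on $r$.

Give each proper step $\cF_j^a$ of each flag in \eqref{eqLong} a mass $m_{j,a}\ge0$, where $a$ is its dimension, and put
\begin{displaymath}
\df_m(S)=\sum_{j,a}m_{j,a}\Bigl(\frac ar\dim S-\dim(S\cap\cF_j^a)\Bigr).
\end{displaymath}
As $S$ varies, this gives finitely many linear functions of $m$. Call $m$ semistable if they are all nonnegative. This is slope stability for spaces with several filtrations, and we use its standard properties \cite{FW}.

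If $0\ne S\subsetneq S'\ne E$, then $\df(S)$ and $\df(S')$ are linearly independent. To see this, fix one flag and take successive differences of the coefficients. We get $\dim S/r-\chi_S(a)$, where $\chi_S$ indicates the jumps of $S\cap\cF_j^a$. The functions $1$, $\chi_S$, $\chi_{S'}$ are independent.

The configurations $U$ and $\tilde U$ correspond to masses $m$ and $\tilde m$ with values $0$ and $1$. For these,
\begin{gather*}
\df_m(S)=k\dim S-\sum_j\dim(S\cap U_j)\in\Z_{\ge0},\\
\df_{\tilde m}(S)=\df_m(S)-e_S(U_i,U_{i+1}).
\end{gather*}
Choose $0<s<1$ such that $m'=(1-s)m+s\tilde m$ is not semistable. Choose generic strictly positive masses $m_0$ and $m_1$, so close to $m$ and $m'$ that no nonzero value of $\df$ changes sign. In particular $m_1$ is not semistable.

If $m_0$ is not semistable, let $S$ be the first step of its Harder-Narasimhan filtration. There is no nonzero filtered map $S\to E/S$. Also $\df_{m_0}(S)<0$ forces $\df_m(S)=0$, as required.

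If $m_0$ is semistable, let $m_*$ be the last semistable point on the segment from $m_0$ to $m_1$. Some $S$ has $\df_{m_*}(S)=0$ and $\df_{m_1}(S)<0$. By genericity and the independence above, $\df_{m_*}$ is positive on every other proper nonzero subspace comparable with $S$. So $S$ and $E/S$ are $m_*$-stable of equal slope. They are not isomorphic as filtered spaces, since the line of a flag contributes to just one of them. Hence both parts of Lemma \ref{lemMukai} apply. As $U_i$ and $U_{i+1}$ are steps of the consecutive flags $\cF'$ and $\cF_{i+1}$, we obtain
\begin{displaymath}
0\ge\df_{m'}(S)=\df_m(S)-s\,e_S(U_i,U_{i+1})>\df_m(S)-1 .
\end{displaymath}
Therefore $\df_m(S)=0$ in this case too.
\end{proof}

\begin{cor} \label{corNonzero}
If $w$ is the contour of an indecomposable rigid chain, then $D_w\ne0$.
\end{cor}

\section{The action of mutation} \label{secMutation}
\subsection{The bracket of two determinants}
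Let $\partial_{ij}$ be the derivative with respect to $v_j$ in the direction $v_i$. Define a bracket on $\cA$ by
\begin{displaymath}
\{f,g\}=\sum_{1\le j<i\le n}\bigl(\partial_{ij}f\,\partial_{ji}g-\partial_{ij}g\,\partial_{ji}f\bigr).
\end{displaymath}
Up to a scalar this is the standard Poisson bracket \cite{GSV}. We use only that it is a derivation in each argument.

Throughout this subsection, $M$ and $M'$ are nonisomorphic indecomposable rigid chains with $\Ext^1(M,M')=0$. Fix frames of their contours $w$ and $w'$, with determinants $D$ and $D'$. The complex \eqref{eqComplex} is exact.

\begin{lem} \label{lemR}
There are $R_i\in\End H$, for $i\in\Z$, with $R_{i+n}=R_i+1$ and
\begin{equation} \label{eqR}
(R_i-R_j-1)\ff_j\subseteq\ff_i\qquad\text{for }j\le i\le j+n .
\end{equation}
If $\Gamma\in\End H$ preserves $\ff_i$ and $\ff_{i+1}$, then $\tr\bigl((R_{i+1}-R_i)\Gamma\bigr)$ is the trace of $\Gamma$ on $\ff_i/(\ff_i\cap\ff_{i+1})$.
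\end{lem}

\begin{proof}
Choose linear maps $\sigma_l:H\to\ff_l$ with $\sigma_1+\cdots+\sigma_n=1$, and put $A_i=\sum_{l<i}\sigma_l$. For $\phi\in\ff_j$, exactness gives unique $\gamma_l\in\ff_l\cap\ff_{l+1}$ with $\sigma_l\phi-\delta_{lj}\phi=\gamma_l-\gamma_{l-1}$. Put $B_j\phi=-\gamma_0$. Summing over $l<i$ yields
\begin{displaymath}
(A_i-B_j-[j<i])\phi=\gamma_{i-1}\in\ff_i\qquad(1\le i,j\le n),
\end{displaymath}
where $[j<i]$ is $1$ if $j<i$ and $0$ otherwise. In particular $A_j-B_j$ maps $\ff_j$ to itself. Extend it to a map $C_j:H\to\ff_j$, and let $R_j=A_j-C_j$. Then
\begin{equation} \label{eqRFinite}
(R_i-R_j-[j<i])\ff_j\subseteq\ff_i\qquad(1\le i,j\le n).
\end{equation}
Extending by $R_{i+n}=R_i+1$ gives \eqref{eqR}.

Let $Y=R_{i+1}-R_i$. Subtracting \eqref{eqR} for the sources $i$ and $i+1$ shows that $Y$ maps $\ff_i\cap\ff_{i+1}$ into every $\ff_l$, hence to zero. Subtracting it for the targets $i$ and $i+1$ shows that $Y$ maps every $\ff_l$, hence all of $H$, into $\ff_i+\ff_{i+1}$. So $\tr(Y\Gamma)$ can be computed on
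\begin{displaymath}
\frac{\ff_i}{\ff_i\cap\ff_{i+1}}\oplus\frac{\ff_{i+1}}{\ff_i\cap\ff_{i+1}} .
\end{displaymath}
Finally, \eqref{eqR} gives $(Y-1)\ff_i\subseteq\ff_{i+1}$ and $Y\ff_{i+1}\subseteq\ff_i$. So the diagonal blocks of $Y$ on this sum are $1$ and $0$, while $\Gamma$ is block diagonal.
\end{proof}

\begin{prop} \label{propBracket}
We have $\{D,D'\}=\bigl(\lambda(M,M')-\lambda(M',M)\bigr)DD'$.
\end{prop}

\begin{proof}
Work at a point $V$ where $DD'\ne0$. By symmetry it suffices to show that
\begin{displaymath}
\Sigma=\sum_{j<i}\partial_{ij}\log D\cdot\partial_{ji}\log D'
\end{displaymath}
equals $\lambda(M,M')$.

Inverting \eqref{eqMap} gives maps $g_j(v):E\to U_j$, linear in $v\in\C^k$, with
\begin{equation} \label{eqGreen}
\sum_jv_j\otimes g_j(v)=v\otimes1_E .
\end{equation}
Put $g_{ji}=g_j(v_i)$, so that $\partial_{ij}\log D=\tr g_{ji}$. The map $P_i=g_{ii}$ is a projection onto $U_i$, and $g_{ji}$ kills $U_i$ for $j\ne i$. Taking the trace of \eqref{eqGreen} over $\C^k$ gives $\sum_iP_i=k$. Define $g'_{ji}$ and $P_i'$ in the same way.

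Let $\Xi_{ji}\in\End H$ be the map $f\mapsto g_{ji}fg'_{ij}$. Then $\Sigma=\sum_{j<i}\tr\Xi_{ji}$. For $i\ne j$, the inclusions \eqref{eqSandwich} show that $\Xi_{ji}$ kills $\ff_i$ and has image in $\ff_j$. By \eqref{eqRFinite}, the operator $(R_i-R_j-[j<i])\Xi_{ji}$ has square zero, hence trace zero. Thus
\begin{displaymath}
\Sigma=\sum_{i,j=1}^n\tr\bigl((R_i-R_j)\Xi_{ji}\bigr).
\end{displaymath}
From \eqref{eqGreen} and its primed version, $\sum_j\Xi_{ji}f=fP_i'$ and $\sum_i\Xi_{ji}f=P_jf$. Writing $\Pi_if=P_if-fP_i'$, we obtain
\begin{equation} \label{eqSigma}
\Sigma=-\sum_{i=1}^n\tr(R_i\Pi_i).
\end{equation}

A projection onto a step of $\cF_i$ preserves $\cF_i$. The diagonal entry of $P_i$ at the position $p$ is $w_p$. Since $\sum(P_i-k/n)=0$ and the cycle of flags is rigid,
\begin{displaymath}
P_i-k/n=\gamma_i-\gamma_{i-1},\qquad\gamma_i\in\fb_i\cap\fb_{i+1}.
\end{displaymath}
For $p\equiv i$, let $\gamma(p)$ be the diagonal entry of $\gamma_i$ at $b_{p+1}$ in the common basis. It is the eigenvalue on the piece $p$ of $\cF_i$, and also on the piece $p+1$ of $\cF_{i+1}$. So $\gamma(p)-\gamma(p-1)=w_p-k/n$. After adding one scalar to all the $\gamma_i$, we have $\gamma(p)=h(p)$.

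Choose $\gamma_i'$ likewise, and put $\Gamma_if=\gamma_if-f\gamma_i'$. This operator preserves $\ff_i$ and $\ff_{i+1}$. Its diagonal entries on the matrix units are $h(p)-h'(q)$, and $\Pi_i=\Gamma_i-\Gamma_{i-1}$. Summing \eqref{eqSigma} by parts and using $R_{n+1}=R_1+1$ gives
\begin{displaymath}
\Sigma=\sum_{i=1}^n\tr\bigl((R_{i+1}-R_i)\Gamma_i\bigr)-\tr\Gamma_0 .
\end{displaymath}
By Lemma \ref{lemR}, this is the right side of \eqref{eqLambda}.
\end{proof}

\subsection{The exchange relation}
The brackets with the other variables of a cluster leave very little freedom for the new determinant.

\begin{proof}[Proof of Theorem \ref{thmGr}]
We show that each cluster variable is proportional to the determinant of the contour of its chain. The other assertions then follow from Propositions \ref{propContour}, \ref{propFrame}, and \ref{propExact}(2). The claim holds for Pl\"ucker coordinates.

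Suppose it holds for a cluster $(x_j)$ with chains $T_j$. Mutate at $x=x_l$, with $M=T_l$ and the sequences \eqref{eqExchange}. Let $D^*\in\cA$ be the determinant attached to $M^*$, which is nonzero by Corollary \ref{corNonzero}. Put $\Lambda(X,Y)=\lambda(X,Y)-\lambda(Y,X)$. Proposition \ref{propBracket} gives
\begin{displaymath}
\{x_i,x_j\}=\Lambda(T_i,T_j)x_ix_j,\qquad\{D^*,x_j\}=\Lambda(M^*,T_j)D^*x_j,
\end{displaymath}
the second for $j\ne l$.

For $j\ne l$, the functors $\Hom(T_j,-)$ and $\Hom(-,T_j)$ keep both sequences exact. Hence
\begin{equation} \label{eqAdditive}
\Lambda(B,T_j)=\Lambda(B',T_j)=\Lambda(M,T_j)+\Lambda(M^*,T_j).
\end{equation}
For $j=l$, exactness fails only at $\Hom(M,B)\to\End M$ and $\Hom(B',M)\to\End M$, each of which has a one dimensional cokernel. So $\Lambda(B',M)-\Lambda(B,M)=2$, as in \cite{JKS2}. Writing $\eta_l=x_{B'}/x_B=\widehat y_l^{\,\pm1}$, we have
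\begin{equation} \label{eqCompatible}
\{\eta_l,x_j\}=2\delta_{lj}\,\eta_lx_j .
\end{equation}
This holds for every mutable index, so the $\eta_j$ are multiplicatively independent. They have weight zero. The weights of a cluster span $\mathbb Q^n$, because those of the Pl\"ucker coordinates do. Counting dimensions, every Laurent monomial of weight zero is a product of rational powers of the $\eta_j$.

Consider $u=xD^*/x_B$, a Laurent polynomial in the $x_j$. The determinant of a chain has weight $(\dim L_i/L_{i-1})$, which is additive on exact sequences. So $u$ has weight zero. By \eqref{eqAdditive}, $\{u,x_j\}=0$ for $j\ne l$. Both properties pass to each monomial of $u$, and by \eqref{eqCompatible} each such monomial is a rational power of $\eta_l$. Thus $u\in\C[\eta^{\pm1}]$, where $\eta$ is the primitive monomial of which $\eta_l$ is a positive power. It does not involve $x$.

The exchange relation now gives $D^*=x^*\psi$, where $\psi=u/(1+\eta_l)$. As $D^*$ is a Laurent polynomial in the mutated cluster, $\psi\in\C[\eta^{\pm1}]$.

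Suppose $\psi$ is not constant. Since $\eta$ has degree zero, it has both positive and negative exponents. So some $x_j$ occurs in $\psi$ with a negative exponent, and its lowest power occurs in just one term. Clearing denominators, we find that $x_j$ divides in $\cA$ the product of $x^*$ and a monomial in the other variables. This is impossible, because the variables of a cluster are pairwise nonassociate primes. Hence $\psi$ is a constant, and it is nonzero since $D^*\ne0$.
\end{proof}

\begin{rmk} \label{rmkCompute}
The contours of a cluster determine those of its neighbors. The map $B\to M$ is the minimal right approximation by the $T_j$ with $j\ne l$. All maps between the bands $\bar T_j$ lift, so $\bar M^*$ is the kernel of the minimal right approximation of $\bar M$ by the other bands. This is a finite computation with kisses.
\end{rmk}

\section{From determinants to $F$-polynomials} \label{secF}
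We return to a consistent dimer quiver $Q$. The following is the usual unfolding argument.

\begin{lem} \label{lemLift}
Let $z$ be reached by an admissible sequence. There is a cluster variable $\tilde z$ of a finite full subquiver of $\tilde Q$ such that $F_{\tilde z}$ becomes $F_z$ when the variables over each vertex $i$ are set equal to $y_i$.
\end{lem}

\begin{proof}
Give $Q$ and $\tilde Q$ principal coefficients. At each step the lifts of the chosen vertex are pairwise nonadjacent. So their mutations commute, and the quiver stays periodic and locally finite. By induction, the variable and the arrows at a given vertex depend only on the mutations within a bounded distance. They can therefore be computed in a finite subquiver.

At a vertex being mutated, all arrows joining it to a given orbit point the same way. For mutable orbits this is admissibility, and for frozen orbits it is sign coherence \cite{DWZ}. Hence its exchange relation specializes to the one for $Q$, and the exchange matrix of the quotient undergoes ordinary mutation. Take $\tilde z$ to be the final variable at a lift of the position of $z$.
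\end{proof}

\begin{rmk} \label{rmkAdmissible}
The cover defines a $\Z^2$-grading of $Q$ in which the dimer potential has degree zero. Such gradings persist under mutation of quivers with potential \cite{AO}. The mutated periodic quiver is the covering quiver of the mutated grading with its $2$-cycles removed. So a sequence is admissible whenever the quiver with potential can be mutated along it. The Somos-$4$ potential comes from a geometric helix on the first del Pezzo surface and is nondegenerate \cite{TV}, so in that case there is no restriction.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Take a disc whose interior faces include the subquiver of Lemma \ref{lemLift}, and let $G$ be a completion. The mutations that produce $\tilde z$ can be performed in the seed of $G$. They give a cluster variable $x\in\cA$ with $F_x=F_{\tilde z}$. By Section \ref{secTwist} there is a cluster variable $x'$ whose twist is $x$ up to frozen factors. Let $w$ be the contour of $x'$.

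For generic edge weights, row operations of determinant one bring $K$ to the form
\begin{displaymath}
\left[\begin{array}{cc}1_m&*\\0&V\end{array}\right],\qquad\Delta_I(V)=Z_I .
\end{displaymath}
Then $\det K_w=\pm D_w(V)$. By Theorem \ref{thmGr}, this is a nonzero constant times the value of $x'$ at $\Delta_I=Z_I$.

All monomials of $\det K_w$ have the same degree in the edges at any given vertex. So the ratio of two of them is a Laurent monomial in the face weights. We can therefore write $\det K_w=\omega^{\nu}P(y)$ with $P$ a Laurent polynomial.

Now substitute $\omega_e=1/(x_fx_{f'})$. Since $x'$ is homogeneous in each column, Section \ref{secTwist} shows that $P(\widehat y)$, $\tau(x')$, $x$, and $F_x(\widehat y)$ agree up to constants and Laurent monomials in the $x_f$. The $\widehat y_f$ are multiplicatively independent by \eqref{eqCompatible}. So $P$ equals $F_x$ up to a constant and a Laurent monomial in the $y_f$. Specializing as in Lemma \ref{lemLift} completes the proof.
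\end{proof}

\begin{rmk}
Laplace expansion turns the formula into a sum over $r$-tuples of matchings. Write $b_p^1,\ldots,b_p^r$ for the coordinates of $b_p$. Then
\begin{displaymath}
\det K_w=\sum_{\chi}\pm\Bigl(\prod_{w_p=1}b_p^{\chi(p)}\Bigr)Z_{I_1}\cdots Z_{I_r}.
\end{displaymath}
Here $\chi$ colors the ones of $w$ with $r$ colors, so that the positions of color $a$ reduce bijectively modulo $n$ to a $k$-subset $I_a$. The sign is that of the permutation which sorts the positions by color and then by residue. For $r=1$ this is a single sum over perfect matchings. For $r>1$ there is cancellation, and we do not obtain a subtraction-free formula.
\end{rmk}

\begin{ex}
Let $k=3$, $n=6$, and $w=110011\,001100$. The kisses are $(2,8)$, $(6,12)$, and $(10,4)$. A frame is
\begin{displaymath}
b_1=\cdots=b_4=(1,0),\quad b_5=\cdots=b_8=(1,1),\quad b_9=\cdots=b_{12}=(0,1).
\end{displaymath}
It gives one of the two quadratic cluster variables of $\Gr(3,6)$:
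\begin{displaymath}
\det\left[\begin{array}{cccccc}v_1&v_2&v_5&v_6&0&0\\0&0&v_5&v_6&v_3&v_4\end{array}\right]=\pm(\Delta_{125}\Delta_{346}-\Delta_{126}\Delta_{345}).
\end{displaymath}
\end{ex}

\begin{ex}
Let $k=3$, $n=8$, and $w=11001001\,10000110\,00110000$. There are eight kisses. Solving for a frame in which $b_1,b_9,b_{17}$ is the standard basis gives
\begin{displaymath}
D_w=\pm\det\left[\begin{array}{ccccccccc}
v_1&v_2&0&0&0&0&0&v_3&v_4\\
0&0&v_5&v_8&v_1&0&0&-v_3&-v_4\\
0&0&-v_5&0&0&v_6&v_7&v_3&v_4\end{array}\right].
\end{displaymath}
This cubic cluster variable vanishes when the points $v_1v_2\cap v_3v_4$, $v_5$, and $v_6v_7\cap v_8v_1$ are collinear.
\end{ex}

\begin{ex}
For the Somos-$4$ quiver, Glick and Weyman follow the simple representation at vertex $2$ under their operation $\Theta$. It stops being calibrated at the mutation sequence $4,3,2,1,4,3,4$, where their formula ceases to apply \cite{GW}. By Remark \ref{rmkAdmissible}, Theorem \ref{thmMain} applies to this variable and to every other variable of the Somos-$4$ cluster algebra.
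\end{ex}

We close with a consequence in representation theory. Determinantal character formulas are known for ladder modules \cite{LMi} and for certain larger families \cite{Bi,BC}. Let $\mathcal C_\ell$ be the Hernandez-Leclerc category for $U_q(\widehat{\mathfrak{sl}}_k)$. Its Grothendieck ring is a cluster algebra \cite{HL}, in which cluster monomials are classes of simple modules \cite{Qin}.

\begin{cor}
The class of any simple module of $\mathcal C_\ell$ that corresponds to a cluster monomial is a determinant of the form \eqref{eqMap}, with entries that are scalars or scalar multiples of classes of fundamental modules.
\end{cor}

\begin{proof}
Put $n=k+\ell+1$. The Grothendieck ring is obtained from $\cA$ by setting each $\Delta_{\{i,\ldots,i+k-1\}}$ with $i\le n-k+1$ equal to $1$. The minors $c_{ij}=\Delta_{\{i,\ldots,i+k\}\setminus\{j\}}$ with $i\le j\le i+k\le n$ then become $1$ or fundamental classes \cite{HL,CDFL}. Form the $(n-k)\times n$ band matrix $(c_{ij})$. Up to signs, its rows are the linear relations among the $v_j$, and its maximal minor on the complement of $I$ is $\Delta_I$. Complementation identifies the cluster structures of $\Gr(k,n)$ and $\Gr(n-k,n)$. Apply Theorem \ref{thmGr} to the band matrix, and use direct sums of configurations for products.
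\end{proof}

\end{document}
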